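\documentclass[oneside]{amsart}
\usepackage{amssymb,bm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Uq}{\mathbf{U}_q}
\newcommand{\Bup}{\mathbf{B}^{\mathrm{up}}}
\newcommand{\Kex}{K_{\mathrm{ex}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Coxeter invariance of cluster monomials in the dual canonical basis}
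\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the complex of cluster monomials in the dual canonical basis of a quantum unipotent subgroup depends only on the Coxeter matrix, and not on the generalized Cartan matrix. We construct this complex for all Coxeter groups, crystallographic or not. In symmetric types we prove the same invariance for all rigid modules over preprojective algebras, whether or not they are reachable by mutations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak g$ be the Kac--Moody algebra of a symmetrizable generalized Cartan matrix $A=(a_{ij})_{i,j\in I}$, and let $\bm i=(i_1,\dots,i_\ell)$ be a reduced word of an element $w$ of its Weyl group. Kimura \cite{Ki1,Ki2} showed that the dual canonical basis $\Bup$ restricts to a basis of $\Uq^-(w)=\Uq^-\cap T_w\Uq^{\geq0}$, and that Lusztig data govern the leading terms of products. The algebra $\Uq^-(w)$ is a quantum cluster algebra \cite{GLS3,GY}, and its cluster monomials lie in $\Bup$ up to scalars \cite{KKKO,Qi,Mc}. They are expected to be exactly the basis elements whose squares are again basis elements up to scalars. Thus the cluster complex is the expected description of the multiplicative part of the basis.

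The Weyl group sees only the Coxeter matrix, whose entry $m_{ij}$ is $2,3,4,6,\infty$ according as $a_{ij}a_{ji}$ is $0,1,2,3,\geq4$. Lie algebras with the same Coxeter matrix can be very different: $\widehat{\mathfrak{sl}}_2$ shares its Weyl group with all hyperbolic algebras of rank two. Our aim is to show that the cluster complex is nevertheless an object of Coxeter theory.

Let $U_0=1$, $U_1=x$, $U_{n+1}=xU_n-U_{n-1}$ be the Chebyshev polynomials. For an arbitrary Coxeter matrix on a finite set $I$, put
\[
R=\mathbb Z[x_{ij}\mid i\ne j]\big/\bigl(x_{ij}-x_{ji},\ U_{m_{ij}-1}(x_{ij})\text{ for }m_{ij}<\infty\bigr).
\]
The products $\prod_{\{i,j\}}U_{n_{ij}}(x_{ij})$ with $0\le n_{ij}<m_{ij}-1$ form a basis $\cB$ of $R$. Let $R_+$ be its $\mathbb Z_{\geq0}$-span. We call the elements of $R_+\cup-R_+$ \emph{sign-definite}. A \emph{realization} is a ring homomorphism $\phi\colon R\to\mathbb R$ such that $\phi(x_{ij})=2\cos(\pi/m_{ij})$ if $m_{ij}<\infty$, and $\phi(x_{ij})\geq2$ otherwise. The matrix $A$ gives the realization $\phi_A(x_{ij})=\sqrt{a_{ij}a_{ji}}$.

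Choose $d_i>0$ with $d_ia_{ij}=d_ja_{ji}$. We write $X^A_{k;t}$ for the $k$-th cluster variable of $\Uq^-(w)$ after a sequence $t$ of mutations of the seed attached to $\bm i$.

\begin{thm}\label{thm:main}
Let $A$ and $A'$ be symmetrizable generalized Cartan matrices with the same Coxeter matrix, and let $\bm i$ be a reduced word.

\textup{(1)} We have $X^A_{k;t}=X^A_{k';t'}$ if and only if $X^{A'}_{k;t}=X^{A'}_{k';t'}$. Hence the two cluster complexes are canonically isomorphic, and the cluster monomials in the two dual canonical bases are in canonical bijection.

\textup{(2)} There are vectors $\bm c_{k;t}\in R_+^\ell$, depending only on the Coxeter matrix and on $\bm i,k,t$, such that the $s$-th coordinate of the $\bm i$-Lusztig datum of $X^A_{k;t}$ is
\[
\sqrt{d_{i_k}/d_{i_s}}\;\phi_A\bigl((\bm c_{k;t})_s\bigr).
\]
\end{thm}

The usual formula for the exchange matrix of a word makes sense over $R$; see \eqref{eq:B}. Denote the resulting matrix by $B(\bm i)$. Theorem \ref{thm:main} rests on the following result, in which no Lie algebra is given.

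\begin{thm}\label{thm:cox}
Let $\bm i$ be any word in the generators of any Coxeter system of finite rank.

\textup{(1)} Every entry of every iterated mutation of $B(\bm i)$ is sign-definite.

\textup{(2)} For each realization $\phi$, the $g$-vectors of the real matrix $\phi(B(\bm i))$ are sign-coherent with respect to every initial seed, and their cones form a simplicial fan. The underlying simplicial complex $\Sigma(\bm i)$ is independent of $\phi$.

\textup{(3)} If the Coxeter matrix comes from $A$, then $\Sigma(\bm i)$ is the cluster complex attached to $A$ and $\bm i$.
\end{thm}

\begin{rem}
\textup{(1)} The invariance is a special property of the matrices $B(\bm i)$. For example, the oriented triangle with multiplicities $(x,x,3)$ has a pentagon in its exchange graph for $x=2$, and none for $x=3$.

\textup{(2)} When $a_{ij}a_{ji}=a'_{ij}a'_{ji}$ for all $i,j$, Theorem \ref{thm:main} (1) is a matter of rescaling, as in Langlands duality \cite{NZ}. For acyclic seeds, an invariance of this kind is implicit in the description of exceptional sequences by reflections \cite{IS,HK}. A general $B(\bm i)$ is not mutation equivalent to an acyclic matrix.

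\textup{(3)} Mutations of real matrices are studied in \cite{FT,DT,AC,AY}. In particular, Duffield and Tumarkin \cite{DT} treat the cluster types $H_3$, $H_4$ and $I_2(m)$ by unfolding and Chebyshev polynomials. Theorem \ref{thm:cox} covers all words, for instance those of the longest element of $H_4$. For non-crystallographic groups we do not address the behaviour of $\Sigma(\bm i)$ under braid moves.
\end{rem}

Now let $A$ be symmetric and let $\Pi(A)$ be its preprojective algebra over $\mathbb C$. Cluster monomials correspond to the \emph{reachable} rigid modules in a category $\cC_w$ of $\Pi(A)$-modules \cite{BIRS,GLS2}. The reachability conjecture predicts that every rigid module in $\cC_w$ is reachable; see \cite{Sa} for recent work on its monoidal version. We do not prove this conjecture. However, we can prove the invariance for all rigid modules without it.

\begin{thm}\label{thm:rigid}
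Let $A$ and $A'$ be symmetric, with the same Coxeter matrix. There is a bijection between the isomorphism classes of indecomposable rigid nilpotent modules over $\Pi(A)$ and over $\Pi(A')$ with the following properties.

\textup{(1)} It preserves $\min\{2,\dim\Hom(M,N)\}$ and $\min\{2,\dim\Ext^1(M,N)\}$.

\textup{(2)} For all $w$ and $\bm i$, it preserves membership in $\cC_w$ and matches the summands of the standard cluster tilting modules attached to $\bm i$.
\end{thm}

\begin{cor}\label{cor:reach}
The mutation graph of all cluster tilting modules in $\cC_w$ depends only on the Coxeter system and on $w$. Hence so does the validity of the reachability conjecture. In particular, the conjecture for any one symmetric hyperbolic algebra of rank two is equivalent to the conjecture for $\widehat{\mathfrak{sl}}_2$.
\end{cor}

To prove Theorem \ref{thm:cox} we let a fusion category act on the modules over a preprojective algebra, and we exclude $2$-cycles in the quotient quiver. For actions of finite groups this is Demonet's strategy \cite{De}, which rests on the use of Lenzing's trace argument \cite{Le} in \cite{GLS1}. Skew group algebras are not available in our setting. The new ingredients are a braided trace, which excludes $2$-cycles of nonzero degree, and a Calabi--Yau argument, which excludes those of degree zero. Theorem \ref{thm:rigid} has an independent proof: we show that rigid objects lift along any fiber functor.

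\section{Review on Quantum unipotent subgroups and Preprojective algebras}

\subsection{Exchange matrices and $g$-vectors}

\subsubsection{}
For a word $\bm i$ of length $\ell$, put $K=\{1,\dots,\ell\}$. Let $k^+$ be the next position after $k$ carrying the letter $i_k$, or $\ell+1$ if there is none. Put $\Kex=\{k\mid k^+\le\ell\}$. The $K\times\Kex$ matrix $B(\bm i)=(b_{lk})$ is given by
\begin{equation}\label{eq:B}
b_{lk}=\begin{cases}
1&\text{if }l=k^+,\\
-1&\text{if }l^+=k,\\
x_{i_li_k}&\text{if }l<k<l^+<k^+,\\
-x_{i_li_k}&\text{if }k<l<k^+<l^+,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Replacing $x_{i_li_k}$ by $-a_{i_li_k}$ gives the integer matrix $B^A(\bm i)$ of \cite{BZ}. Thus
\begin{equation}\label{eq:scale}
b^A_{lk}=\sqrt{d_{i_k}/d_{i_l}}\;\phi_A(b_{lk}).
\end{equation}

Write $[r]_+=\max(r,0)$, taken coefficientwise in the basis $\cB$ when $r\in R$. The mutation at $k\in\Kex$ changes the signs of the $k$-th row and column, and replaces every other entry by
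\[
b_{rs}+[b_{rk}]_+[b_{ks}]_+-[-b_{rk}]_+[-b_{ks}]_+ .
\]
We regard mutation sequences as vertices $t$ of a regular tree with root $t_0$, and denote the mutated matrices by $B_t=(b_{lk;t})$.

\subsubsection{}
Over $\mathbb Z$, $\mathbb R$ or $R$, define vectors $\bm g^t_{k;t'}$, with coordinates indexed by $\Kex$, as follows. The vector $\bm g^{t'}_{k;t'}$ is the unit vector $\bm e_k$. When $t$ is mutated at $j$, apply the map
\begin{equation}\label{eq:eta}
g_j\mapsto-g_j,\qquad g_l\mapsto g_l+[b_{lj;t}]_+[g_j]_+-[-b_{lj;t}]_+[-g_j]_+\quad(l\ne j).
\end{equation}
For an integer skew-symmetrizable matrix the following facts are known \cite{DWZ,NZ,GHKK}.
\begin{itemize}
\item[(G1)] $\bm g^t_{k;t'}$ is the $g$-vector, with respect to the seed $t$, of the $k$-th cluster variable at $t'$.
\item[(G2)] For fixed $t,t'$, these vectors form a $\mathbb Z$-basis. They are \emph{sign-coherent}: for each $l$, their $l$-th coordinates are all $\geq0$ or all $\leq0$.
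\item[(G3)] A cluster monomial without frozen factors is determined by its $g$-vector.
\end{itemize}
Two quantum cluster variables coincide exactly when their classical counterparts do. Indeed, the exchange graphs agree \cite[Theorem 6.1]{BZ}, and the seeds containing a given variable form a connected subgraph \cite{CL}.

\subsection{Quantum unipotent subgroups}

Let $\bm i$ be reduced. For $0\ne y\in\Uq^-(w)$, let $L(y)\in\mathbb Z_{\geq0}^\ell$ be the largest index, in the left lexicographic order, that occurs in the dual Poincar\'e--Birkhoff--Witt expansion of $y$. By the Levendorskii--Soibelman formula and triangularity \cite[Theorems 4.27 and 4.29]{Ki1}, we have $L(yy')=L(y)+L(y')$, and $L$ restricts to a bijection $\Bup\cap\Uq^-(w)\to\mathbb Z_{\geq0}^\ell$. This bijection is the $\bm i$-Lusztig datum.

\begin{thm}[\cite{GLS3,GY,KKKO,Qi,Mc}]
After adjoining $q^{1/2}$, the algebra $\Uq^-(w)$ is a quantum cluster algebra with initial exchange matrix $B^A(\bm i)$. Its cluster monomials are scalar multiples of elements of $\Bup$, and
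\begin{equation}\label{eq:init}
L(X^A_{k;t_0})=\sum_{s\le k,\ i_s=i_k}\bm e_s .
\end{equation}
\end{thm}

The two monomials in an exchange relation are multiples of distinct basis elements. Therefore, if $X'_k$ is the mutation of $X_k$, then
\begin{equation}\label{eq:lex}
L(X_k)+L(X_k')=\max\Bigl\{\sum_l[b^A_{lk}]_+L(X_l),\ \sum_l[-b^A_{lk}]_+L(X_l)\Bigr\},
\end{equation}
and the two vectors on the right are different.

\subsection{Preprojective algebras}

Let $A$ be symmetric, and orient the graph with $-a_{ij}$ edges between $i$ and $j$. The algebra $\Pi=\Pi(A)$ is the path algebra of the double quiver modulo $\sum_h(hh^*-h^*h)$. We use finite-dimensional nilpotent right modules. A module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$. There is a duality between $\Ext^1(M,N)$ and $\Ext^1(N,M)$. For modules graded by path length, it shifts degrees by $2$, the degree of the relation.

Put $I_i=\Pi(1-e_i)\Pi$. For a reduced word $\bm i$ of $w$, let $\cC_w$ consist of the submodules of finite sums of copies of $\Pi/I_{i_\ell}\cdots I_{i_1}$. The \emph{standard} module is the direct sum of the
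\begin{equation}\label{eq:std}
T_k=e_{i_k}\Pi/e_{i_k}I_{i_k}\cdots I_{i_1}\qquad(k\in K).
\end{equation}

\begin{thm}[{\cite{BIRS}, \cite[Section 2]{GLS2}}]\label{thm:BIRS}
\textup{(1)} The basic cluster tilting modules in $\cC_w$ are the basic rigid ones with $\ell$ summands. The standard module is one of them. The quiver of its endomorphism algebra has exchange matrix $B^A(\bm i)$, up to a global sign.

\textup{(2)} Let $T$ be reachable, that is, obtained from the standard module by mutations. Then $\End(T)$ has finite global dimension, and its quiver has no loops or $2$-cycles.

\textup{(3)} The mutation of such a $T$ at a non-frozen summand $Y$ replaces $Y$ by an indecomposable $Y'$ with $\dim\Ext^1(Y,Y')=1$. There are non-split exact sequences
\[
0\to Y'\to C\to Y\to0,\qquad 0\to Y\to C'\to Y'\to0,
\]
whose maps are minimal $\add(T/Y)$-approximations. The exchange matrix changes by matrix mutation.
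\end{thm}

\subsection{Fusion categories and unfolding}

\subsubsection{}
By the Clebsch--Gordan rule, the coefficient of $c$ in $ab$ is nonnegative and symmetric in $a,b,c\in\cB$. Every realization is positive on $\cB$.

For the rest of this section suppose that all $m_{ij}$ are finite. Let $\cF$ be the Deligne product, over the pairs with $m_{ij}\geq3$, of the fusion categories of $\mathfrak{sl}_2$ at level $m_{ij}-2$ (see \cite{BK}). It is a semisimple ribbon category over $\mathbb C$ with Grothendieck ring $R$. Its simple objects are indexed by $\cB$. They are self-dual and have categorical dimension at least $1$. Choose objects $V_{ij}$ of class $x_{ij}$, with $V_{ji}=V_{ij}^*$.

\subsubsection{}
Let $\hat\Gamma$ be the graph on $I\times\cB$ in which $(i,a)$ and $(j,b)$ are joined when $i\neq j$ and $b$ occurs in $ax_{ij}$. Let $\hat{\bm i}$ be obtained from $\bm i$ by replacing each letter $i$ by the \emph{block} of commuting letters $(i,a)$, $a\in\cB$, in any order. Its positions are indexed by $K\times\cB$. This unfolding goes back to Lusztig \cite{Lu}; see \cite{HL} for its formulation by fusion categories.

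If $\bm i$ is reduced, then so is $\hat{\bm i}$. To see this, identify the root lattice of $\hat\Gamma$ with $R^I$. The product $\prod_as_{(i,a)}$ acts $R$-linearly, by $\alpha_i\mapsto-\alpha_i$ and $\alpha_j\mapsto\alpha_j+x_{ij}\alpha_i$. A realization intertwines this action with the geometric representation. So each root in the root sequence of $\hat{\bm i}$ has positive image, and is therefore positive.

For a matrix $B$ over $R$, let $\hat B$ be the integer matrix whose $((l,b),(k,a))$-entry is the coefficient of $b$ in $ab_{lk}$. By \eqref{eq:B}, the exchange matrix of $\hat{\bm i}$ is $\widehat{B(\bm i)}$. Since $b_{kk}=0$, the mutations of $\hat B$ at the $(k,a)$, $a\in\cB$, commute. We call their product the \emph{block mutation} at $k$. The mutation formula gives the following.
\begin{itemize}
\item[(U)] If the $k$-th row and column of $B$ are sign-definite, then the block mutation of $\hat B$ at $k$ is the unfolding of the mutation of $B$ at $k$.
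\end{itemize}

\subsubsection{}
Choose signs $\epsilon_{ij}=-\epsilon_{ji}$. Let $\Pi_\cF$ be the tensor algebra of $\bigoplus V_{ij}$ over $\one^{\oplus I}$, modulo the relations $\sum_j\epsilon_{ij}\mathrm{coev}_{V_{ij}}$ for $i\in I$. A right module consists of objects $M_i\in\cF$ and morphisms $M_i\otimes V_{ij}\to M_j$ satisfying these relations.

Decomposing the $M_i$ into simple objects identifies such modules with modules over the ordinary preprojective algebra of $\hat\Gamma$ (cf.\ \cite{EO,MOV}). We recall the normalization. An edge $h$ from $(i,a)$ to $(j,b)$ contributes to the relation at $(i,a)$ with coefficient $\epsilon_{ij}\Theta_h/\dim a$, and to the one at $(j,b)$ with coefficient $\epsilon_{ji}\Theta_h/\dim b$. Here $\Theta_h\neq0$ is the value of the theta graph labelled by $a,b,V_{ij}$. Rescaling relations and arrows gives the usual presentation.

Hence $\cF$ acts on these modules by $M\mapsto X\otimes M$. This functor is exact, with two-sided adjoint $X^*\otimes-$. The projective at $(i,a)$ is $a\otimes e_i\Pi_\cF$, and $I_i$ corresponds to $\prod_aI_{(i,a)}$. If $T_k$ is defined by \eqref{eq:std} over $\Pi_\cF$, then the summands of the standard module of $\hat{\bm i}$ are the $a\otimes T_k$.

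\section{Proof of the sign-definiteness}

\subsection{Reductions}\label{ss:red}

Replace every infinite $m_{ij}$ by an integer $N$, and let $R^{(N)}$ be the resulting ring. For large $N$, the quotient map $R\to R^{(N)}$ sends any given finite subset of $\cB$ injectively into the basis of $R^{(N)}$. It therefore commutes with any given finite computation involving ring operations and $[\ \cdot\ ]_+$, and it detects the signs of the results. By Tits' solution of the word problem, a reduced word stays reduced when $N$ exceeds its length. So for statements about finitely many entries we may assume that all $m_{ij}$ are finite.

Next, given any word $\bm i$, adjoin a generator $0$ with $m_{0i}=\infty$ for all $i\in I$. Append each letter of $I$ to $\bm i$, and then insert $0$ between any two consecutive letters. The new word $\bm i'$ is reduced, all old positions are exchangeable in it, and $B(\bm i)$ is a submatrix of $B(\bm i')$. Thus Theorem \ref{thm:cox} (1) follows from the next statement, which occupies the rest of this section.

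\begin{prop}\label{prop:sign}
If all $m_{ij}$ are finite and $\bm i$ is reduced, then $b_{lk;t}$ is sign-definite for all $t$ and all $k,l\in\Kex$.
\end{prop}

\subsection{Admissible families}

\begin{defn}
A family $(T_k)_{k\in K}$ of graded $\Pi_\cF$-modules is \emph{admissible} if the $a\otimes T_k$, for $(k,a)\in K\times\cB$, are the distinct indecomposable summands of a cluster tilting module $\hat T$ reachable from the standard module of $\hat{\bm i}$, the non-frozen ones being those with $k\in\Kex$.
\end{defn}

The standard family is admissible. Fix an admissible family, and let $\cG$ be the category of $\mathbb Z$-graded objects of $\cF$. Define the internal Hom $[M,N]\in\cG$ by requiring that $\Hom_\cG(X,[M,N])$ be the space of graded module maps $X\otimes M\to N$. Put
\[
T=\bigoplus_kT_k,\qquad E=[T,T],\qquad E_{lk}=e_lEe_k=[T_k,T_l].
\]
Then $E$ is an algebra in $\cG$. Forgetting gradings, we have
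\begin{equation}\label{eq:hom}
\Hom(a\otimes T_k,b\otimes T_l)=\Hom_\cF(a,b\otimes E_{lk}).
\end{equation}
So right $E$-modules in $\cF$ are the same as right $\End(\hat T)$-modules. In particular, every $E$-module in $\cG$ has a finite projective resolution.

\begin{lem}\label{lem:rad}
There is a nilpotent ideal $J$ with $E=\one^{\oplus K}\oplus J$ such that, under \eqref{eq:hom}, $J^n$ corresponds to the $n$-th power of the radical of $\add\hat T$. Put $Q=J/J^2$. Then the exchange matrix of $\hat T$ is the unfolding of $([Q_{lk}]-[Q_{kl}])$, up to a global sign, and $Q_{kk}=0$ for $k\in\Kex$.
\end{lem}

\begin{proof}
Let $\tr$ be the categorical trace of $\cF$. It vanishes on nilpotent endomorphisms and is positive on nonzero idempotents. Hence a module map $f$ is radical if and only if $\tr(gf)=0$ for all module maps $g$ in the opposite direction. We have $\tr(g\circ(1_a\otimes f))=\tr(g'f)$, where the left partial trace $g'$ of $g$ is again a module map. So the radical is stable under $a\otimes-$.

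Ideals of $\add\hat T$ with this stability correspond to ideals of $E$, compatibly with products. This gives $J$, which is graded because the radical is homogeneous. As the $a\otimes T_k$ are indecomposable and distinct, $E/J=\one^{\oplus K}$.

The number of irreducible maps from $a\otimes T_k$ to $b\otimes T_l$ is the multiplicity of $a$ in $b\otimes Q_{lk}$. This gives the exchange matrix. This multiplicity is symmetric in $a$ and $b$, so $Q_{kk}\ne0$ would produce a loop or a $2$-cycle in the quiver of $\hat T$.
\end{proof}

\begin{lem}\label{lem:mut}
Let $k\in\Kex$.

\textup{(1)} The block mutation of $\hat T$ at $k$ comes from an admissible family.

\textup{(2)} There is an exact sequence of graded right $E$-modules
\begin{equation}\label{eq:pres}
\bigoplus_{l\ne k}Q_{lk}^*\otimes e_lE\langle d\rangle\longrightarrow\bigoplus_{l\ne k}Q_{kl}\otimes e_lE\longrightarrow e_kJ\longrightarrow0,
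\end{equation}
where $\langle d\rangle$ is a nonzero degree shift.

\textup{(3)} Multiplication gives $\bigoplus_lQ_{kl}\otimes Q_{lk}\cong(J^2/J^3)_{kk}$.
\end{lem}

\begin{proof}
Lift $Q$ to a subobject of $J$. We obtain graded maps
\[
C=\bigoplus_lQ_{kl}\otimes T_l\to T_k,\qquad T_k\to C'=\bigoplus_lQ_{lk}^*\otimes T_l .
\]
By Lemma \ref{lem:rad} they are the minimal approximations of Theorem \ref{thm:BIRS} (3). Let $T'_k$ be the kernel of the first map. In the same way, $a\otimes T_k'$ is the exchange partner of $a\otimes T_k$.

There are no arrows inside the block of $k$. So mutating one member of the block does not change the arrows at the others, and their exchange maps remain the minimal approximations by the remaining blocks. Thus replacing $T_k$ by $T_k'$ proves (1).

The space $\Ext^1(T_k,T_k')$ lies in degree $0$. By the graded duality, the cokernel of $T_k\to C'$ is $T_k'$ shifted by $\pm2$. Splice the two exchange sequences and apply $[T,-]$. Since $\Ext^1(\hat T,T_k)=0$, we obtain (2).

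The second map in \eqref{eq:pres} is a projective cover, so the first has image in $Q\otimes J$. As $e_lEe_k\subset J$ for $l\neq k$, the part of this image ending in $e_k$ lies in $Q\otimes J^2$. This proves (3).
\end{proof}

\subsection{Absence of $2$-cycles}

Theorem \ref{thm:BIRS} only tells us that $Q_{kl}$ and $Q_{lk}$ have no common constituent. We need one of them to vanish. Fix distinct $k,l\in\Kex$.

\begin{lem}\label{lem:trace}
The object $Q_{kl}\otimes Q_{lk}$ is concentrated in degree $0$.
\end{lem}

\begin{proof}
Suppose that $\pi\colon Q_{kl}\otimes Q_{lk}\to Z$ is a simple quotient of nonzero degree. Give $\cG$ the braiding $c$ of $\cF$. Let $\theta$ be the ribbon twist of $\cF$, multiplied by $\lambda^n$ in degree $n$. Since $\deg Z\neq0$, we can choose $\lambda\in\mathbb C^\times$ so that $\theta_Z=1$. The natural isomorphisms
\[
\rho_{X,Y}=c_{X,Y}\circ(\theta_X\otimes1)\colon X\otimes Y\to Y\otimes X
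\]
satisfy, by the balancing axiom,
\begin{equation}\label{eq:rho}
\rho_{X\otimes Y,W}=\rho_{Y,W\otimes X}\,\rho_{X,Y\otimes W},\qquad \rho_{\one,X}=1,\qquad\rho_{X,\one}=\theta_X .
\end{equation}

\emph{Step 1: a trace on $E$.} Define $\tau\colon E\to Z$ to be zero on $\one^{\oplus K}$, on $J^3$, and on all components other than $E_{kk}$ and $E_{ll}$. We have $J_{kk}=(J^2)_{kk}$, and likewise for $l$. Using Lemma \ref{lem:mut} (3), let $\tau$ be $\pi$ on $Q_{kl}\otimes Q_{lk}$, let it be $\pi\rho$ on $Q_{lk}\otimes Q_{kl}$, and let it vanish on the other summands. If $\mu$ is the multiplication of $E$, then
\begin{equation}\label{eq:tau}
\tau\mu=\tau\mu\rho_{E,E}.
\end{equation}
Indeed, on $J\otimes J$ both sides factor through $Q\otimes Q$, and the equality follows from $\pi\rho\rho=\pi\theta=\theta_Z\pi=\pi$. If one factor lies in $\one^{\oplus K}$, it follows from \eqref{eq:rho} and $\tau\theta_E=\tau$, because $\tau$ is supported on the diagonal.

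\emph{Step 2: a trace on projective modules.} A module map $f\colon Z\otimes U\otimes E\to U\otimes E$, with $U\in\cG$, corresponds to a morphism $\tilde f\colon Z\to U\otimes E\otimes U^*$. Put
\[
\Tr(f)=\tau\circ(1\otimes\mathrm{ev}_U)\circ\rho_{U,E\otimes U^*}\circ\tilde f\ \in\End(Z)=\mathbb C .
\]
We claim that for $g\colon U\otimes E\to U'\otimes E$ and $h\colon Z\otimes U'\otimes E\to U\otimes E$,
\begin{equation}\label{eq:cyc}
\Tr(gh)=\Tr\bigl(h\circ(1_Z\otimes g)\bigr).
\end{equation}
Omitting tensor signs between objects, consider $\tilde g\otimes\tilde h\colon\one\otimes Z\to(U'EU^*)(UEU'^*)$. To compute $\Tr(gh)$, we rotate $U'$ to the right end by $\rho$, contract both dual pairs, and apply $\tau\mu$. By \eqref{eq:tau} and naturality, we may also rotate $EU^*U$ to the end before contracting. By \eqref{eq:rho}, the total rotation equals the rotation of $U'EU^*$ followed by that of $U$. The first of these turns $\tilde g\otimes\tilde h$ into $\tilde h\otimes\tilde g$, because $\rho_{\one,Z}=1$. What remains is the right side of \eqref{eq:cyc}.

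By \eqref{eq:cyc}, $\Tr$ extends to direct summands of the modules $U\otimes E$, that is, to all projectives.

\emph{Step 3: Lenzing's argument.} Let $M$ be any $E$-module in $\cG$, and let $f\colon Z\otimes M\to M$ be a module map. The functor $Z\otimes-$ is exact and preserves projectives. Lift $f$ to a finite projective resolution, and define $\Tr(f)$ as the alternating sum of the traces. By \eqref{eq:cyc} this is invariant under homotopy and independent of the resolution. By the horseshoe lemma it is additive on short exact sequences compatible with $f$.

Choose $\iota\colon Z\to J_{kk}$ with $\tau\iota=1$, and let $f\colon Z\otimes E\to E$ be left multiplication by $\iota$. Then $\Tr(f)=1$. But $f$ maps $Z\otimes J^n$ into $J^{n+1}$, so additivity gives $\Tr(f)=0$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:no2}
We have $Q_{kl}=0$ or $Q_{lk}=0$.
\end{lem}

\begin{proof}
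Suppose that both are nonzero. By Lemma \ref{lem:trace}, each is concentrated in a single degree, and the two degrees are opposite. After shifting $T_l$, both lie in degree $0$.

Put $\mathfrak a=\sum_{s\ne k,l}Ee_sE$, $\bar E=E/\mathfrak a$, and let $\bar J$ be the image of $J$. The algebra $\bar E$ is generated by $e_k,e_l,Q_{kl},Q_{lk}$, so it lies in degree $0$. Since $e_kJ\mathfrak a=e_k\mathfrak a$, tensoring \eqref{eq:pres} with $\bar E$ gives an exact sequence
\[
Q_{lk}^*\otimes e_l\bar E\langle d\rangle\to Q_{kl}\otimes e_l\bar E\to e_k\bar J\to0 .
\]
The first map vanishes because $d\ne0$. Taking categorical dimensions, we get
\[
\dim e_k\bar E=1+\dim Q_{kl}\cdot\dim e_l\bar E>\dim e_l\bar E .
\]
Exchanging $k$ and $l$ gives the opposite inequality, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sign}]
Consider only the rows indexed by $\Kex$. We show by induction on $t$ that $\hat B_t$ is, up to a global sign, the exchange matrix of an admissible family. This holds at $t_0$. If it holds at $t$, then the entries $b_{lk;t}=\pm([Q_{lk}]-[Q_{kl}])$ are sign-definite by Lemma \ref{lem:no2}. By (U), Theorem \ref{thm:BIRS} (3) and Lemma \ref{lem:mut} (1), it then holds at every neighbour of $t$.
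\end{proof}

\section{Proof of the invariance}

When all $m_{ij}$ are finite, Theorem \ref{thm:cox} (1) and (U) show that the block mutations along $t$ lead from $\widehat{B(\bm i)}$ to $\hat B_t$. We denote the resulting seed by $\hat t$, and we identify $\mathbb Z^{K\times\cB}$ with $R^K$.

\subsection{The $g$-vector fan}

\begin{lem}\label{lem:g}
Consider the vectors $\bm g^t_{k;t'}$ over $R$, for fixed $t$ and $t'$.

\textup{(1)} For each $l$, their $l$-th coordinates all lie in $R_+$ or all lie in $-R_+$.

\textup{(2)} If all coordinates of $\bm g^t_{k;t'}$ lie in $R_+$, then $\bm g^t_{k;t'}=u\bm e_l$ for some $u\in\cB$ and some $l$.
\end{lem}

\begin{proof}
By Section \ref{ss:red} we may assume that all $m_{ij}$ are finite. We claim that the integer vector $\bm g^{\hat t}_{(k,a);\hat t'}$ equals $a\bm g^t_{k;t'}$. This is clear for $t=t'$.

Suppose it holds for $t$. The $(l,1)$-coordinate of $a\bm g^t_{k;t'}$ is the coefficient of $a$ in the $l$-th coordinate of $\bm g^t_{k;t'}$. By (G2) these numbers have a common weak sign as $k$ and $a$ vary, which is (1) for $t$. Now all the quantities in \eqref{eq:eta} are sign-definite. So the composite of the maps \eqref{eq:eta} over a block is the map \eqref{eq:eta} over $R$, and the claim holds at the neighbours of $t$.

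Finally, a nonnegative $g$-vector of a cluster variable is a unit vector by (G3). This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cox} \textup{(2)}, \textup{(3)} and Theorem \ref{thm:main} \textup{(1)}]
On sign-definite elements, $\phi$ commutes with $[\ \cdot\ ]_+$ and detects zero. Hence the mutations of $\phi(B(\bm i))$ are the $\phi(B_t)$, and its $g$-vectors are the $\phi(\bm g^t_{k;t'})$. They are sign-coherent by Lemma \ref{lem:g} (1).

Let $C^t_{t'}$ be the cone spanned by the $\phi(\bm g^t_{k;t'})$. The real maps \eqref{eq:eta} are positively homogeneous bijections, and by sign-coherence they are linear on each of these cones. So the cones are simplicial, and the intersection of the cones of $t$ and $t'$ may be computed with initial seed $t$.

The cone $C^t_t$ is the positive orthant. Suppose that $\sum_k\lambda_k\phi(\bm g^t_{k;t'})$ lies in it, with all $\lambda_k\geq0$. By Lemma \ref{lem:g} (1), each $\bm g^t_{k;t'}$ with $\lambda_k>0$ has coordinates in $R_+$. By Lemma \ref{lem:g} (2), its image spans a coordinate ray. So the two cones meet in the face spanned by their common rays, and we have a fan. Moreover, the rays labelled $(k,t')$ and $(l,t)$ coincide if and only if
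\begin{equation}\label{eq:same}
\bm g^t_{k;t'}\in R_+\bm e_l .
\end{equation}
This condition does not involve $\phi$, which proves Theorem \ref{thm:cox} (2).

By induction, \eqref{eq:scale} holds at every $t$, and the $s$-th coordinate of the $g$-vector of $X^A_{k;t'}$ with respect to $t$ is $\sqrt{d_{i_k}/d_{i_s}}\,\phi_A((\bm g^t_{k;t'})_s)$. This vector is primitive by (G2). So it equals $\bm e_l$ exactly when \eqref{eq:same} holds. By (G3), condition \eqref{eq:same} is equivalent to $X^A_{k;t'}=X^A_{l;t}$. The argument applies to the cluster algebra of $B^A(\bm i)$ for any word. This proves the other two assertions.
\end{proof}

\subsection{Lusztig data}

\begin{proof}[Proof of Theorem \ref{thm:main} \textup{(2)}]
Let $\bm c_{k;t_0}$ be the right side of \eqref{eq:init}. Let $t'$ be the mutation of $t$ at $k$, and put $\bm\delta=\sum_lb_{lk;t}\bm c_{l;t}$. We shall see that $\bm\delta\ne0$ and that its first nonzero coordinate is sign-definite, say of sign $\epsilon$. We then set
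\begin{equation}\label{eq:c}
\bm c_{k;t'}=-\bm c_{k;t}+\sum_l[\epsilon b_{lk;t}]_+\bm c_{l;t},\qquad\bm c_{l;t'}=\bm c_{l;t}\quad(l\ne k).
\end{equation}

To justify this and to prove $\bm c_{k;t}\in R_+^\ell$, we may again assume that all $m_{ij}$ are finite. Consider the quantum unipotent subgroup attached to $\hat\Gamma$ and $\hat{\bm i}$. We prove by induction that the Lusztig datum of $X_{(l,a);\hat t}$ is $a\bm c_{l;t}$.

The letters of a block commute. So permuting them changes neither the root vectors, nor the Poincar\'e--Birkhoff--Witt basis, nor the initial seed. It only changes the lexicographic order. For the mutation at $(k,1)$, the two vectors on the right of \eqref{eq:lex} differ by $\bm\delta$, so $\bm\delta\neq0$. The left side of \eqref{eq:lex} does not depend on the orders within the blocks. Hence neither does the lexicographic sign of $\bm\delta$. This means that the first nonzero block of $\bm\delta$ is sign-definite.

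For the mutation at $(k,a)$ the difference is $a\bm\delta$, which has the same lexicographic sign. Thus \eqref{eq:lex} gives the Lusztig datum $a\bm c_{k;t'}$. This completes the induction and shows that $\bm c_{k;t}\in R_+^\ell$.

Now return to $A$, and assume the asserted formula at $t$. By \eqref{eq:scale}, the difference of the two vectors in \eqref{eq:lex} has coordinates $\sqrt{d_{i_k}/d_{i_s}}\,\phi_A(\delta_s)$. Its lexicographic sign is $\epsilon$. Comparing \eqref{eq:lex} with \eqref{eq:c}, we obtain the formula at $t'$.
\end{proof}

\begin{rem}
For $\bm i=(1,2,1,2)$ and $x=x_{12}$, mutating at $2$ and then at $1$ produces the vectors $(x,0,0,1)$ and $(x^2-1,0,0,x)$.
\end{rem}

\section{Rigid modules and Fiber functors}

In this section we prove Theorem \ref{thm:rigid}. Put $A_0=(\max\{a_{ij},-2\})$. It is enough to compare $A$ with $A_0$.

\subsection{A fiber functor}

Let $G$ be the product of $\mathbb C^\times$ with one copy of $SL_2$ for each pair with $m_{ij}=\infty$. Let $\cT$ be the category of finite-dimensional rational representations of $G$, and let $\chi$ be the standard character of $\mathbb C^\times$. A \emph{fiber functor} is an exact faithful monoidal functor from $\cT$ to vector spaces. It need not respect the symmetry.

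Fix a total order on $I$. For adjacent $i<j$, let $V_{ij}$ be trivial if $m_{ij}=3$, and the standard representation of the corresponding $SL_2$ if $m_{ij}=\infty$. Put $V_{ji}=V_{ij}\otimes\chi$. Taking these as the spaces of arrows makes $G$ act on $\Pi(A_0)$. The relation at $i$ is a morphism $\chi\to\bigoplus_jV_{ij}\otimes V_{ji}$. A double edge contributes the invariant tensor $\omega=v_1\otimes v_2-v_2\otimes v_1$ at both of its ends.

\begin{lem}
There is a fiber functor $F$ which carries the arrows and relations of $\Pi(A_0)$ to those of $\Pi(A)$.
\end{lem}

\begin{proof}
By the Temperley--Lieb presentation of the representations of $SL_2$, a matrix $H\in GL_n$ with $\tr(H^{-1}H^{\mathsf T})=-2$ defines a fiber functor sending $\mathbb C^2$ to $\mathbb C^n$ and $\omega$ to $\sum H_{rs}v_r\otimes v_s$ \cite{Bi,EO}. Every $g$ with $gHg^{\mathsf T}=H$ defines a monoidal automorphism of this functor.

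For $n=-a_{ij}\geq2$, take $H=\left(\begin{smallmatrix}0&1\\ \lambda&0\end{smallmatrix}\right)\oplus 1_{n-2}$ with $\lambda+\lambda^{-1}=-n$, and $g=-H^{\mathsf T}H^{-1}$. Taking the product over all copies of $SL_2$, we get a fiber functor $F_0$ with an automorphism $g$. For representations $X,Y$ trivial on $\mathbb C^\times$, put $F(X\otimes\chi^p)=F_0(X)$, with tensor structure
\[
F(X\otimes\chi^p)\otimes F(Y\otimes\chi^{p'})\to F(X\otimes Y\otimes\chi^{p+p'}),\qquad x\otimes y\mapsto x\otimes g^py .
\]

Let $h_r$ and $h'_r$ be the bases of $F(V_{ij})$ and $F(V_{ji})$, and put $h_r^*=\sum_sH_{rs}h'_s$. At $i$, the tensor $\omega$ becomes $\sum h_rh_r^*$. At $j$ it becomes $\sum(Hg^{-\mathsf T})_{rs}h'_rh_s=-\sum h_s^*h_s$, because $Hg^{-\mathsf T}=-H^{\mathsf T}$. The simple edges are unaffected.
\end{proof}

Thus $F$ sends $G$-equivariant $\Pi(A_0)$-modules to $\Pi(A)$-modules. The spaces $\Hom(M,N)$ and $\Ext^1(M,N)$ are the first two cohomology groups of the complex
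\[
\bigoplus_iN_i\otimes M_i^*\to\bigoplus_{i,j}N_j\otimes(M_i\otimes V_{ij})^*\to\bigoplus_iN_i\otimes(M_i\otimes\chi)^* .
\]
Its differentials and the composition maps are built from the module structures, the relations, evaluations and coevaluations. They do not use the symmetry. Hence
\begin{equation}\label{eq:F}
F\Hom(M,N)=\Hom(FM,FN),\qquad F\Ext^1(M,N)=\Ext^1(FM,FN),
\end{equation}
compatibly with composition.

\begin{lem}\label{lem:ind}
Let $M$ and $N$ be equivariant. Then $FM$ is indecomposable if and only if the underlying module of $M$ is. If both $M$ and $N$ have this property, then $FM\cong FN$ if and only if their underlying modules are isomorphic.
\end{lem}

\begin{proof}
The radical of $\End(M)$ is $G$-stable, and its image under $F$ is nilpotent. The group $G$ is connected and its projective representations lift to linear ones. So the semisimple quotient of $\End(M)$ is $\prod_jX_j\otimes X_j^*$ with $X_j\in\cT$. Its image under $F$ is $\prod_j\End(FX_j)$. Moreover, $\dim FX=1$ if and only if $X\otimes X^*=\one$, that is, $\dim X=1$. Apply this to $M$ and to $M\oplus N$.
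\end{proof}

\subsection{Lifting rigid representations}

We use bimodule problems with a derivation, as in \cite{CB}. The reduction step treats a whole Kronecker quiver at once, as in \cite{DW}. This is what allows us to perform it inside $\cT$.

\begin{defn}
A \emph{problem} in $\cT$ consists of an algebra $\Lambda=\one^{\oplus n}\oplus\mathfrak r$ with $\mathfrak r$ a nilpotent ideal, a bimodule $\Omega$, and a derivation $\partial\colon\Lambda\to\Omega$ vanishing on the subalgebra $\one^{\oplus n}$.
\end{defn}

For $U,U'\in\cT^n$, put $\Lambda(U,U')=\bigoplus_{k,l}U'_k\otimes\Lambda_{kl}\otimes U_l^*$, and define $\Omega(U,U')$ likewise. A \emph{representation} is a pair $(U,\xi)$ with $\xi\colon\one\to\Omega(U,U)$. Two representations give a differential
\[
D\colon\Lambda(U,U')\to\Omega(U,U'),\qquad Df=\partial f+\xi'f-f\xi .
\]
An \emph{isomorphism} is an invertible $f$ with $Df=0$. A representation is \emph{rigid} if $D\colon\Lambda(U,U)\to\Omega(U,U)$ is onto. The same definitions apply to vector spaces, and $F$ transports problems and representations.

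\begin{prop}\label{prop:lift}
Every rigid representation $(U,\xi)$ of $F(\Lambda,\Omega,\partial)$ is isomorphic to the image of a representation of $(\Lambda,\Omega,\partial)$.
\end{prop}

\begin{proof}
We use induction on $\sum_k\dim U_k$, and then on the length of $\Omega$. We discard the indices with $U_k=0$. If $\Omega=0$, we lift each $U_k$ to a trivial representation.

Otherwise choose a simple quotient $X$ of some component $(\Omega/(\mathfrak r\Omega+\Omega\mathfrak r))_{kl}$. Let $p\colon\Omega\to X$ be the projection and $\Omega'$ its kernel, which is a sub-bimodule. We use the same letters for morphisms and their images under $F$.

\emph{Case 1: $p\partial\ne0$.} Then $p\partial\colon\mathfrak r\to X$ is onto. For $h\in(F\mathfrak r)(U,U)$, the isomorphism $1+h$ changes $p\xi$ to $p\xi-p\partial h$. So we may assume $p\xi=0$.

The kernel $\Lambda'$ of $p\partial$ is a subalgebra, and $(U,\xi)$ is a representation of $F(\Lambda',\Omega',\partial)$. Since $pD=p\partial$, the preimage of $(F\Omega')(U,U)$ under $D$ is $(F\Lambda')(U,U)$. Thus the representation is still rigid, and the induction applies.

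\emph{Case 2: $p\partial=0$.} Then $p\xi$ is a rigid representation of the quiver with $n$ vertices and $\dim FX$ arrows from $l$ to $k$. A dimension count excludes $k=l$. By the representation theory of Kronecker quivers,
\[
p\xi\cong\bigoplus_j\tilde U_j\otimes Y_j ,
\]
where the $\tilde U_j$ are multiplicity spaces, $\End(Y_j)=\mathbb C$, and $\Hom(Y_j,Y_{j'})=0$ for $j>j'$. Each $Y_j$ is a simple at a vertex other than $k,l$, or a preprojective or preinjective Kronecker module. As $U_k,U_l\ne0$, rigidity forces some $Y_j$ to be non-simple. Hence $\sum_j\dim\tilde U_j<\sum_s\dim U_s$.

Each $Y_j$ lifts to $\cT$. Indeed, the Kronecker modules in question arise from simple ones by reflection functors. For a morphism $W\to W'\otimes X$, these functors take either its cokernel, or the kernel of the adjoint morphism $W\otimes{}^*X\to W'$. They exist in $\cT$ and commute with $F$.

Choose lifts $\mathbf Y_j$ and a section $X\to\Omega_{kl}$ of $p$. Then $\mathbf Y=\bigoplus\mathbf Y_j$ becomes a representation $(\mathbf Y,\eta)$ of $(\Lambda,\Omega,\partial)$. Let $D_\eta$ be its differential, and put
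\[
\tilde\Lambda=\ker(pD_\eta)\subset\Lambda(\mathbf Y,\mathbf Y),\qquad\tilde\Omega=\Omega'(\mathbf Y,\mathbf Y),\qquad\tilde\partial=D_\eta .
\]
The algebra $\tilde\Lambda$ contains the nilpotent ideal $\mathfrak r(\mathbf Y,\mathbf Y)$. The quotient is sent by $F$ to $\End(\bigoplus Y_j)$, so it is triangular with diagonal entries $\one$. Hence $(\tilde\Lambda,\tilde\Omega,\tilde\partial)$ is a problem, with one index for each $Y_j$.

We can write $\xi=1\otimes\eta+\tilde\xi$ with $\tilde\xi\in(F\tilde\Omega)(\tilde U,\tilde U)$. The preimage of $(F\tilde\Omega)(\tilde U,\tilde U)$ under the differential of $\xi$ is $(F\tilde\Lambda)(\tilde U,\tilde U)$. On this subspace the differentials of $\xi$ and $\tilde\xi$ agree. So $(\tilde U,\tilde\xi)$ is rigid, and by induction it has a lift $(\mathbf W,\zeta)$. Isomorphisms for the new problem give isomorphisms for the old one. Therefore $(\bigoplus_j\mathbf W_j\otimes\mathbf Y_j,\ 1\otimes\eta+\zeta)$ lifts $(U,\xi)$.
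\end{proof}

\subsection{Application}

\begin{prop}\label{prop:surj}
Every rigid $\Pi(A)$-module $M$ is isomorphic to the image under $F$ of an equivariant $\Pi(A_0)$-module.
\end{prop}

\begin{proof}
We use induction on $\dim M$. Choose a simple module $S_i$ in the top of $M$, and put $M_0=MI_i$ and $S=M/M_0$. Then $S$ is a nonzero sum of copies of $S_i$, and $\Hom(M_0,S)=0$ because $I_i^2=I_i$. The standard projective presentation of $S_i$ shows that $\Ext^2(S_i,M_0)$ is a subquotient of $M_0/M_0I_i=0$.

Let $\xi\in\Ext^1(S,M_0)$ be the class of $M$. Since $M$ is rigid, the connecting map
\[
\End(S)=\Hom(M,S)\to\Ext^1(M,M_0)
\]
is onto. It factors through the second map of the exact sequence
\[
\End(M_0)\xrightarrow{\ \xi\ }\Ext^1(S,M_0)\to\Ext^1(M,M_0)\to\Ext^1(M_0,M_0)\to0 .
\]
Hence $M_0$ is rigid, and
\begin{equation}\label{eq:open}
\Ext^1(S,M_0)=\End(M_0)\xi+\xi\End(S).
\end{equation}

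By induction and Lemma \ref{lem:ind}, the distinct indecomposable summands of $M_0$ are $FN_1,\dots,FN_r$, where the $N_j$ are equivariant, with indecomposable and distinct underlying modules. Put $N=\bigoplus N_j$ and consider the problem
\[
\Lambda=\End(N)\times\End(S_i),\qquad\Omega=\Ext^1(S_i,N),\qquad\partial=0 .
\]
By \eqref{eq:F} and \eqref{eq:open}, $\xi$ is a rigid representation of its image under $F$. Proposition \ref{prop:lift} lifts it to a $G$-invariant class in $\Ext^1(W_0\otimes S_i,\bigoplus_jW_j\otimes N_j)$, for some $W_j\in\cT$. Represent this class by an invariant cocycle. The corresponding extension is equivariant, and its image under $F$ is isomorphic to $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid} and Corollary \ref{cor:reach}]
Apply Proposition \ref{prop:surj} first to $A=A_0$ and the forgetful functor. It shows that every rigid $\Pi(A_0)$-module $M$ admits an equivariant structure. If $M$ is indecomposable, then by Lemma \ref{lem:ind} the isomorphism class of $FM$ does not depend on this structure, and it determines $M$. By \eqref{eq:F} and Proposition \ref{prop:surj}, the map $M\mapsto FM$ is a bijection on indecomposable rigid modules.

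Property (1) follows from \eqref{eq:F}, because $F$ preserves and reflects the dimensions $0$ and $1$. The functor $F$ commutes with products of the ideals $I_i$, so it matches the modules \eqref{eq:std} and the modules $P=\Pi/I_{i_\ell}\cdots I_{i_1}$. A module $M$ lies in $\cC_w$ exactly when the canonical map $M\to{}^*\!\Hom(M,P)\otimes P$ is injective. This condition is preserved and reflected by $F$, which proves (2).

By Theorem \ref{thm:BIRS} (1), the bijection matches the cluster tilting modules in $\cC_w$. Two of these are related by a mutation exactly when they differ in one summand. So the mutation graphs are isomorphic, and the corollary follows.
\end{proof}

\end{document}
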